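\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,times,algorithm,algorithmic,float,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{The Computational Cost of Sub-Gaussian Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many vector operations (linear combinations and inner products) are needed to estimate the mean of a heavy-tailed random vector at the sub-Gaussian rate. For $n$ samples, failure probability $\delta$ and dimension $d\gtrsim\log(1/\delta)$, the answer is $\Theta(n+\log^2(1/\delta))$. The cost of the sample mean can therefore be matched exactly when $\log(1/\delta)=O(\sqrt n)$. The quadratic lower bound persists, up to the word length, when all coordinatewise computation is free. We also find the price of a smaller budget. With $Q$ operations, the squared error acquires a third term, $\|\Sigma\|_F\log^{3/2}(1/\delta)/(n\sqrt Q)$. We prove that this term is necessary, and we give an estimator that attains it with an overhead of an arbitrarily small power of $\log(1/\delta)$ in cost.
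\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ random vectors in $\R^d$ with mean $\mu$ and covariance $\Sigma$. Fix a failure probability $\delta$ and write $k=\log(1/\delta)$. If the data are Gaussian, then with probability $1-\delta$ the sample mean satisfies
\begin{equation}\label{eq:sg}
 \|\hat\mu-\mu\|^2=O\Big(\frac{\Tr\Sigma+k\|\Sigma\|}{n}\Big),
\end{equation}
and it is computed by $n$ vector additions. We ask what the same guarantee costs when nothing is assumed beyond the existence of $\Sigma$.

The cheap estimators fall short of \eqref{eq:sg}. The geometric median of means \cite{Min15} has squared error $O(k\Tr\Sigma/n)$. Clipping the samples in norm improves this to roughly
\[
 \frac{\Tr\Sigma+k\sqrt{\|\Sigma\|\Tr\Sigma}}{n}
\]
(see \cite{DNP24}), which is sub-Gaussian when the effective rank exceeds $k^2$. In that regime \cite{LV22} even obtain the sharp constant.

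Lugosi and Mendelson \cite{LM19} showed that \eqref{eq:sg} is attainable for every $\Sigma$, and Hopkins \cite{Hop20} attained it in polynomial time. Cherapanamjeri, Flammarion and Bartlett \cite{CFB19} raised the question of the optimal computational complexity and reduced the time to $\widetilde O(nd+k^2d+k^{3.5})$. The last term was removed by \cite{DL22,LLVZ20}. The term $k^2d$ has remained, and it is quadratic in the sample size at the highest confidence levels. For instance, the algorithm of \cite{DL22} takes time $\widetilde O(nd+ukd)$ but fails with an additional probability $e^{-cu}$, so confidence $1-\delta$ requires $u\asymp k$. Recent work has focused on leading constants \cite{GHP24,Rub26}. We know of no earlier superlinear lower bound on the number of operations.

In this paper we show that the term $k^2d$ is necessary for algorithms built from vector operations. We then determine the tradeoff between accuracy and cost below that threshold. It is governed by the Frobenius norm of $\Sigma$, which does not appear in \eqref{eq:sg}. The lower bound hides a rank-one spike in a rare event. It is related to query lower bounds for eigenvalue problems \cite{SER18,BHSW20,KW23}, but here the difficulty comes entirely from the small failure probability. The upper bound is a descent method, as in \cite{CFB19}, that examines only a small part of the Gram matrix.

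Section~\ref{sec:main} states the results. Section~\ref{sec:warm} proves the basic lower bound, which also explains the form of the tradeoff. Section~\ref{sec:alg} presents and analyzes the matching estimator.

\section{Main result}\label{sec:main}

A \emph{vector algorithm} has registers holding elements of $\R^d$, initially the samples. In one operation it either stores a linear combination of two registers or learns the exact inner product of two registers. It may be adaptive and randomized, and it returns a register. Its \emph{cost} is the largest number of operations it performs. Each operation takes time $\Theta(d)$ in the usual implementation.

\begin{definition}
Let $L\ge2$ and $\sqrt k\le\alpha\le k$. An estimator is \emph{$(L,\alpha)$-accurate} if, for every distribution on $\R^d$ with finite covariance, with probability at least $1-e^{-k}$ over the sample and its own coins,
\[
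 \|\hat\mu-\mu\|^2\le L\,\frac{\Tr\Sigma+k\|\Sigma\|+\alpha\|\Sigma\|_F}{n}.
\]
\end{definition}

Since $\sqrt k\|\Sigma\|_F\le\sqrt{k\|\Sigma\|\Tr\Sigma}$, the case $\alpha=\sqrt k$ is the sub-Gaussian rate \eqref{eq:sg}.

\begin{theorem}\label{thm:lower}
There is a universal constant $C$ such that, if $k\ge L^C$ and $\min(n,d)\ge L^Ck$, every $(L,\alpha)$-accurate vector algorithm has cost at least
\[
 L^{-C}\Big(n+\frac{k^3}{\alpha^2}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
For every $\gamma\in(0,1)$ there is a constant $L$ such that, for all $d$, $k\ge1$, $n\ge Lk$ and $\alpha\in[\sqrt k,k]$, Algorithm~\ref{alg:main} is $(L,\alpha)$-accurate and has cost at most
\[
 Q=L\Big(n+\frac{k^{3+\gamma}}{\alpha^2}\Big).
\]
It needs no information about $\mu$ or $\Sigma$. Its running time in real arithmetic, including all scalar work, is $O(Q(d+k))$.
\end{theorem}

Vector algorithms cannot see coordinates. The next model removes that restriction, at the price of finite precision. In a \emph{scan algorithm}, processor $j\in[d]$ holds the $j$th coordinate of every sample and eventually outputs $\hat\mu_j$. The processors share random bits and have unlimited computing power. They communicate by \emph{scans}: a $B$-bit word passes through processors $1,\dots,d$, each modifies it as it wishes, and the final word is published. Linear combinations, random vectors and coordinatewise medians are free. An inner product with a $B$-bit accumulator is one scan.

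\begin{theorem}\label{thm:scan}
Under the conditions of Theorem~\ref{thm:lower}, every $(L,\sqrt k)$-accurate scan algorithm performs at least $L^{-C}k^2/B$ scans on some input.
\end{theorem}

Some remarks on these statements:
\begin{itemize}
\item The estimator of \cite{CFB19} can be evaluated from the Gram matrix of $O(k)$ bucket means. So for $\min(n,d)\gtrsim k$, \emph{the optimal cost of the sub-Gaussian rate is $\Theta(n+k^2)$}, with no logarithmic gap.
\item If $k=n^{1/2+c}$ with $0<c<1/2$ and $d\ge n$, then cost $\widetilde O(n)$ forces an error larger than \eqref{eq:sg} by a power of $n$ on some distribution. The best $\alpha$ attainable at cost $O(n)$ is $k^{3/2}/\sqrt n$, up to a factor $k^\gamma$. Algorithm~\ref{alg:main} attains it in time $O(nd)$.
\item The lower bounds concern these two models and not unrestricted algorithms. Some restriction is needed: with fast matrix multiplication, \eqref{eq:sg} is attainable in time $O(nd+k^{\omega-1+\gamma}d)$ for $d\ge k$ (Section~\ref{sec:descent}). An unrestricted lower bound of $(nd)^{1+c}$ in this range would imply $\omega>2$.
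\end{itemize}

\section{Warm-up: the lower bound}\label{sec:warm}

\subsection{Intuition}

Suppose that $K\asymp k$ samples are Gaussian vectors in dimension about $K$, shifted by $v$, and the others are zero. With probability larger than $e^{-k}$, a small fraction of the $K$ samples are outliers that cancel the shift. What remains visible is a spike in the Gram matrix, with entries of order $\rho=\|v\|^2$, under noise of order $\sqrt K$.

An algorithm that has not located the spike gains about $\rho^2/K$ units of log-likelihood per inner product. To overlook the spike with probability below $e^{-k}$, it should therefore need $kK/\rho^2$ inner products. An $(L,\alpha)$-accurate estimator cannot afford to overlook a spike with $\rho\gg L\alpha/\sqrt k$. This suggests the bound $k^3/\alpha^2$.

\subsection{Reduction to testing}

We assume the conditions of Theorem~\ref{thm:lower} with $C$ large. In this section and Appendix~\ref{app:scan}, set
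\[
 K=\lceil200Lk\rceil,\quad \kappa=K/n,\quad \varepsilon=(10^5L)^{-2},\quad \rho=500L\alpha/\sqrt k,\quad r=\kappa\sqrt\rho/4 .
\]
Let $d_0\le9K$. Let $\bm G\in\R^{K\times d}$ have independent standard Gaussian entries in its first $d_0$ columns and zeros elsewhere. Let $u\in\R^K$ be independent of $\bm G$, with independent entries equal to $1-1/\varepsilon$ with probability $\varepsilon$ and to $1$ otherwise. These entries are centered and bounded by $1/\varepsilon$. Call $u$ \emph{regular} if it has at most $100\varepsilon K$ negative entries. This has probability at least $0.99$.

An estimator yields a test on $K\times d$ matrices. Insert $n-K$ zero rows at uniformly random positions and compute $\hat\mu$. Accept if $\|\hat\mu\|\le r$, reject if $\|\hat\mu\|>2r$, and decide arbitrarily in between.

\begin{lemma}\label{lem:red}
If the estimator is $(L,\alpha)$-accurate, then for every $v$ with $\|v\|^2=\rho$,
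\[
 \P\{\bm G\text{ is accepted}\}\ge0.99,\qquad
 \P\{\bm G+uv^\top\text{ is accepted and $u$ is regular}\}\le e^{-k/2}.
\]
\end{lemma}
\begin{proof}
Let $g$ be distributed as a row of $\bm G$. Independently, let $\zeta$ equal $1-1/\varepsilon$ with probability $\varepsilon^2$ and $1$ otherwise. Let $\mathcal D_v$ be the law of a vector equal to $g+\zeta v$ with probability $\kappa$ and to $0$ otherwise. Its mean is $\kappa(1-\varepsilon)v$, and $\Sigma\preceq\kappa(I_{d_0}+2vv^\top)$. Under both $\mathcal D_0$ and $\mathcal D_v$, the guaranteed squared error is at most
\[
 \frac{L\kappa^2}{K}\Big(9K+2\rho+k(1+2\rho)+\alpha(3\sqrt K+2\rho)\Big)
 \le\kappa^2\Big(\frac{13L\alpha}{\sqrt k}+\frac{6Lk}{K}\rho\Big)\le r^2 .
\]
The mean of $\mathcal D_v$ has norm greater than $3r$. Hence the decision rule rejects under $\mathcal D_0$, and accepts under $\mathcal D_v$, each with probability at most $e^{-k}$.

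The number of nonzero samples is binomial with mean and mode $K$. It is less than $2K$ with probability at least $1/2$, so it equals $K$ with probability at least $1/(4K)$. Conditioning on this event multiplies the error probabilities by at most $4K\le e^{k/4}$. This gives the first claim.

For the second, replace the $K$ copies of $\zeta$ by $u$. The probability of each regular vector grows by a factor of at most $\varepsilon^{-100\varepsilon K}\le e^{100\sqrt\varepsilon K}\le e^{k/4}$.
\end{proof}

\subsection{Analysis}

Take $d_0=9K$ and $v=\sqrt\rho\,e_{d_0+1}$. The two Gram matrices are then $W=\bm G\bm G^\top$ and $W+\rho uu^\top$. Every register is a known combination of the rows, so every inner product is a linear query $\ip{M}{\cdot}$ to the Gram matrix.

We let the first query be the trace, at no charge. By orthonormalizing and padding, we may assume that the test makes a fixed number of orthonormal queries. Let $V$ be their span when the input is $W$, and let $P_V$ be the orthogonal projection onto $V$. Write
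\[
 f(M)\propto\det(M)^{(8K-1)/2}e^{-\Tr M/2}\,\bm 1\{M\succ0\}
\]
for the density of $W$. The next lemma deals with adaptivity.

\begin{lemma}\label{lem:shift}
For every symmetric matrix $S$,
\[
 \P\{W+S\text{ is accepted}\}\ge\E\Big[\bm 1\{W\text{ is accepted}\}\,\frac{f(W-P_VS)}{f(W)}\Big].
\]
\end{lemma}
\begin{proof}
Fix the coins. A sequence of answers $y$ determines the queries, their span $V_y$ and the decision. The inputs producing $y$ form a translate $\mathcal F_y$ of $V_y^\perp$. Applying Fubini's theorem once per query, Lebesgue measure on symmetric matrices decomposes as $dy$ times Lebesgue measure on $\mathcal F_y$. By translation invariance within $\mathcal F_y$,
\[
 \int_{\mathcal F_y}f(M-S)\,dM=\int_{\mathcal F_y}f(M-P_{V_y}S)\,dM .
\]
Integrate over accepting $y$, restrict the right side to $\{f>0\}$, and average over the coins.
\end{proof}

\begin{lemma}\label{lem:ratio}
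Suppose $\dim V\le2Q$, where $K\le Q\le10^{-5}\varepsilon^4k^2/\rho^2$. Let $\Delta=\rho P_V(uu^\top)$. Then $f(W-\Delta)\ge e^{-k/4}f(W)$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
Let $N=\nabla\log f(W)=\frac12\big((8K-1)W^{-1}-I\big)$. The event $\mathcal E=\{W\succeq KI\}$ has probability at least $1-e^{-K/2}$ \cite{DS01}, and on it $\|N\|_F^2\le16K$. The density vanishes to high order at the boundary of its support. Integration by parts in the direction $I$, and the second moment of the inverse Wishart law \cite{vR88}, give
\[
 \E(\Tr N)^2=\frac{8K-1}{2}\,\E\Tr W^{-2}=\frac{8K-1}{2}\cdot\frac{K(9K-1)}{8K(8K-1)(8K-3)}\le1 .
\]
For symmetric $M$ we have $\Var(u^\top Mu)\le2\varepsilon^{-4}\|M\|_F^2$. The vector $u$ is independent of $(W,V)$, and $I\in V$, so $\E[\Delta\mid W,V]=\rho\,\E u_1^2\cdot I$. Splitting each second moment into a squared conditional mean and a conditional variance,
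\[
 \E\|\Delta\|_F^2\le\rho^2\varepsilon^{-4}(K+4Q),\qquad
 \E\big[\bm 1_{\mathcal E}\ip N\Delta^2\big]\le\rho^2\varepsilon^{-4}(1+32K).
\]
These sum to at most $38\cdot10^{-5}k^2$. Thus, with probability at least $0.9$, $\mathcal E$ holds and both $\|\Delta\|_F$ and $|\ip N\Delta|$ are at most $k/8$.

On this event $E=W^{-1/2}\Delta W^{-1/2}$ has $\|E\|_F\le k/(8K)\le1/2$. Since $\log(1-t)\ge-t-t^2$ for $|t|\le1/2$,
\[
 \log\frac{f(W-\Delta)}{f(W)}=-\ip N\Delta+\frac{8K-1}{2}\big(\log\det(I-E)+\Tr E\big)\ge-\frac k8-4K\|E\|_F^2\ge-\frac k4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Q$ be the cost. The estimator distinguishes the two laws $\mathcal N(\pm\theta e_1,e_1e_1^\top)$ with $\theta^2=4Lk/n$, with error probability $e^{-k}$. It touches at most $2Q+1$ samples. The Bretagnolle--Huber inequality gives $e^{-k}\ge\frac14\exp(-2\theta^2(2Q+1))$, and so $Q\ge n/(48L)\ge K$.

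The test makes at most $Q+2\le2Q$ queries, counting the trace and $\|\hat\mu\|^2$. Suppose $Q\le10^{-5}\varepsilon^4k^2/\rho^2$. With probability at least $1/2$, the matrix $W$ is accepted, $u$ is regular and the conclusion of Lemma~\ref{lem:ratio} holds. Averaging Lemma~\ref{lem:shift} over regular $u$ gives
\[
 \P\{W+\rho uu^\top\text{ is accepted and $u$ is regular}\}\ge\tfrac12e^{-k/4},
\]
which contradicts Lemma~\ref{lem:red}. Hence $Q\ge cL^{-10}k^3/\alpha^2$ for a universal $c>0$. The two bounds on $Q$ prove the theorem.
\end{proof}

\section{Efficient Algorithm for Mean Estimation}\label{sec:alg}

Our estimator forms $K\asymp k$ bucket means and discards those responsible for large eigenvalues of their Gram matrix. This is the filtering method of \cite{DKK16}, with scores given by a matrix power as in \cite{DKPP22}. To save inner products, we apply it to a random sample of the entries, in the spirit of \cite{AM07}.

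Sampling entries is accurate only if the Frobenius norm is small. Outliers can inflate that norm through a few large entries, which uniform sampling would miss with probability far above $e^{-k}$. The main new step removes such entries with $k^{1+\gamma}$ operations.

\subsection{Sampling Large Inner Products}

By Kashin's theorem \cite{Kas77}, there is a universal $c_0\in(0,1)$ such that for each $a$ some linear isometry $U:\R^a\to\R^{2a}$ satisfies $\|Ux\|_1\ge c_0\sqrt{2a}\,\|x\|$ for all $x$. Fix $a$, depending only on $\gamma$, so that $a^{\gamma/2}\ge2c_0^{-8}$. The constant-size matrix $U$ is part of the algorithm. Put
\[
 h=\lceil\log_aK\rceil,\qquad \beta=c_0^{4h}/2,\qquad\text{so that}\qquad 2^h\beta^{-2}=O(K^{\gamma/2}).
\]
Implied constants in this section may depend on $\gamma$.

For vectors $z_1,\dots,z_K$, let $A$ be their Gram matrix \emph{with the diagonal set to zero}. We write $A_S$ for its principal submatrix on $S$. The next lemma combines tensor powers of $U$, as in \cite{IS10}, with the gate-by-gate sampling idea of \cite{BGL22}.

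\begin{lemma}\label{lem:sampler}
After $O(2^hK)$ vector operations of preprocessing, one can make independent calls to a procedure $\textsc{Sample}(F)$, for any $F>0$, with the following properties.
\begin{enumerate}
\item It aborts or returns a pair. It returns $(i,j)$ with probability at most $A_{ij}^2/F^2$.
\item If $\|A\|_F\ge F$, it returns a pair with probability at least $\beta$.
\item A call uses $O(h)$ inner products and $O(hK)$ scal ar operations.
\end{enumerate}
\end{lemma}
\begin{proof}
Pad with zero vectors to size $a^h$, and index the entries of $A$ by $2h$ digits in $[a]$. Let $A^{(l)}$ be the array obtained by applying $U$ along each of the first $l$ digits. The last array has $N=(2a)^{2h}$ entries.

The procedure draws a uniform index $o$ of $A^{(2h)}$. It continues with probability $\min\{1,NA^{(2h)}(o)^2/F^2\}$ and aborts otherwise. Then, for $l=2h,\dots,1$, it redraws digit $l$ from $[a]$ with probabilities proportional to the squared entries of $A^{(l-1)}$, keeping the other digits fixed. It returns the final index.

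We claim that index $o$ of $A^{(l)}$ is visited with probability at most $A^{(l)}(o)^2/F^2$. This holds for $l=2h$ by construction. Since $U$ is an isometry, the sums of squares of $A^{(l)}$ and $A^{(l-1)}$ along digit $l$ agree. So the claim passes from $l$ to $l-1$, which proves (1).

For (2), we show $\|U^{\otimes l}x\|_1\ge(c_0\sqrt{2a})^l\|x\|$ by induction. Split $x$ into $a$ slices $x_j$ and set $y_j=U^{\otimes(l-1)}x_j$. By Minkowski's inequality,
\[
 \|U^{\otimes l}x\|_1\ge c_0\sqrt{2a}\sum_o\Big(\sum_jy_j(o)^2\Big)^{1/2}\ge c_0\sqrt{2a}\Big(\sum_j\|y_j\|_1^2\Big)^{1/2},
\]
which completes the induction. Thus $\xi=\sqrt N|A^{(2h)}(o)|/\|A\|_F$ satisfies $\E\xi^2=1$ and $\E\xi\ge c_0^{2h}$. Writing $\xi=\min(1,\xi)\max(1,\xi)$, the Cauchy--Schwarz inequality gives $\E\min(1,\xi^2)\ge\beta$.

For (3), each entry of $A^{(l)}$ has the form
\[
 \phi^\top A\psi=\Big\langle\sum_i\phi_iz_i,\sum_i\psi_iz_i\Big\rangle-\sum_i\phi_i\psi_i\|z_i\|^2 ,
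\]
where $\phi$ and $\psi$ are rows of matrices $U^{\otimes j}\otimes I$ with $0\le j\le h$. There are at most $2(2a)^h$ such rows. We precompute the norms and all the vectors $\sum_i\phi_iz_i$. Each of these is a combination of $a$ vectors from the preceding value of $j$.
\end{proof}

\subsection{Algorithm}

Let $\epsilon=10^{-4}$, $b=k^2/\alpha^2\ge1$ and $K=\lceil C_\gamma k\rceil$ for a large constant $C_\gamma$. The remaining parameters are
\begin{gather*}
 T=\Big\lceil\frac{\log(81K^2)}{\log(1+\beta/4)}\Big\rceil,\qquad J=\Big\lceil\frac{8K}\beta\Big\rceil,\qquad H=\sqrt{\frac{TJ}{\epsilon K}},\\
 F=9HK\sqrt b,\qquad \eta=\frac{\epsilon}{\log K},\qquad s=\Big(\frac F{\eta K}\Big)^2 .
\end{gather*}
Let $p$ be the least even integer with $2^p\ge100K$.

\begin{algorithm}[H]
\caption{Mean Estimation}\label{alg:main}
\begin{algorithmic}[1]
\STATE Form the means $Z_1,\dots,Z_K$ of $K$ disjoint buckets of $\lfloor n/K\rfloor$ samples.
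\STATE Draw $100K$ uniform pairs $(i,j)$, viewed as edges of length $\|Z_i-Z_j\|$.
\STATE Find the least $\ell$ such that the edges of length at most $\ell$ have a connected component with more than $K/2$ vertices. (Return $Z_1$ if there is none.)
\STATE Let $x$ be a bucket mean in that component and $D\leftarrow K\ell$. Return $x$ if $D=0$.
\FOR{$\lceil\log_2(2K^{3/2})\rceil$ rounds}
\STATE If $\textsc{Refine}(x,D)$ fails, return $x$. Otherwise replace $x$ by its output and $D$ by $D/2$.
\ENDFOR
\STATE Return $x$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\textsc{Refine}(x,D)$}\label{alg:refine}
\begin{algorithmic}[1]
\STATE Set $z_i=(Z_i-x)/D$ and $S=\{i:\|z_i\|^2\le9K\}$.
\STATE \textbf{Frobenius filter.} For $t=T-1,\dots,0$, make $J$ calls to $\textsc{Sample}(F_t)$ for the matrix $A_S$, where $F_t^2=(1+\beta/4)^tF^2$. Then go through the returned pairs in order, deleting both indices whenever both are still in $S$.
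\STATE \textbf{Sparsification.} If $s\ge K$, compute $\hat A=A_S$. Otherwise select each unordered pair in $S$ independently with probability $s/K$, and fail if more than $4Ks$ are selected. Set $\hat A_{ij}=(K/s)A_{ij}\bm 1\{|A_{ij}|\le\eta s\}$ on selected pairs and $\hat A_{ij}=0$ elsewhere.
\STATE \textbf{Spectral filter.} While $\Psi=\Tr(\hat A_S)^p$ exceeds $(80K)^p$, compute the diagonal entries $\nu_i$ of $(\hat A_S)^p$. Delete indices from $S$ one at a time, each drawn with probability proportional to $\nu_i$, until the deleted scores sum to at least $\Psi/40$.
\STATE Fail if $|S|<K/2$. Otherwise return the mean of $(Z_i)_{i\in S}$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The proof of Theorem~\ref{thm:upper} has four steps.
\begin{enumerate}
\item \textbf{Frobenius filter:} it enforces $\|A_S\|_F\le F$.
\item \textbf{Sparsification:} the matrix $\hat A$ then controls the sum of every subset of the $z_i$.
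\item \textbf{Spectral filter:} it enforces $\|\hat A_S\|\le80K$.
\item \textbf{Descent:} a successful call to \textsc{Refine} halves the error bound, and a call fails only when $x$ is already accurate.
\end{enumerate}
The data enter only through the following stability condition.

\begin{assumption}\label{as:good}
There is a set $\G\subset[K]$ with $|\G|\ge(1-\epsilon)K$ such that the Gram matrix of $(Z_i-\mu)_{i\in\G}$ has operator norm at most $K\lambda$, and its off-diagonal part has Frobenius norm at most $K\varphi$.
\end{assumption}

In particular,
\begin{equation}\label{eq:subset}
 \Big\|\sum_{i\in I}(Z_i-\mu)\Big\|\le\sqrt{|I|K\lambda}\qquad\text{for all }I\subset\G .
\end{equation}
Call an event \emph{negligible} if its probability, given the earlier steps of the algorithm, is at most $e^{-\epsilon^2K/2}$. The following is proved in Appendix~\ref{app:good}.

\begin{lemma}\label{lem:good}
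Outside a negligible event, Assumption~\ref{as:good} holds with $\lambda=O((\Tr\Sigma+K\|\Sigma\|)/n)$ and $\varphi=O(K\|\Sigma\|_F/n)$.
\end{lemma}

From now on we fix data satisfying Assumption~\ref{as:good}, and we put $D_*^2=\max\{9\lambda,\varphi/\sqrt b\}$. A call $\textsc{Refine}(x,D)$ is \emph{coarse} if $D\ge D_*$ and $\|x-\mu\|\le2D$. In a coarse call,
\begin{equation}\label{eq:coarse}
 \max_{i\in\G}\|z_i\|^2\le9K,\qquad \|A_\G\|\le9K,\qquad \|A_\G\|_F\le9K\sqrt b=F/H .
\end{equation}
To see this, write $z_i=y_i+w$ with $y_i=(Z_i-\mu)/D$ and $\|w\|\le2$. The matrix with rows $(y_i)_{i\in\G}$ has norm at most $\sqrt K$. So the Gram matrix of $(z_i)_{i\in\G}$ and its diagonal both lie between $0$ and $9KI$, which gives the first two bounds. The matrix with entries $\ip{y_i}w+\ip{y_j}w+\|w\|^2$ has Frobenius norm at most $8K$, and $K\varphi/D^2\le K\sqrt b$. This gives the third.

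\subsubsection{Frobenius Filter Step}

\begin{lemma}\label{lem:frob}
Outside $T+1$ negligible events, $\|A_S\|_F\le F$ after Step 2, and in a coarse call Steps 1 and 2 remove at most $6\epsilon K$ indices.
\end{lemma}
\begin{proof}
After Step 1 we have $\|A_S\|_F\le9K^2\le F_T$. We show that round $t$ improves the bound $F_{t+1}$ to $F_t$. We may assume that $\|A_S\|_F\ge F_t$ at its start.

Let $q(i,j)$ be the probability that a call in this round returns $(i,j)$. The total mass of $q$ is at least $\beta$. As long as $q(S\times S)\ge\beta/2$, the next call causes a deletion with probability at least $\beta/2$. At most $K/2$ pairs can be deleted, whereas $J\beta/2\ge4K$. By the Chernoff bound, $q(S\times S)<\beta/2$ at the end of the round, except with probability $e^{-K}$.

Since $A_{ij}^2\ge F_t^2q(i,j)$, the round then reduces $\|A_S\|_F^2$ by at least $\beta F_t^2/2\ge F_{t+1}^2-F_t^2$.

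In a coarse call, Step 1 removes no index of $\G$. Each call to \textsc{Sample} returns a pair in $\G\times\G$ with conditional probability at most $H^{-2}=\epsilon K/(TJ)$. So this happens at most $2\epsilon K$ times, except with probability $e^{-\epsilon K/3}$. Every other removal involves one of the at most $\epsilon K$ indices outside $\G$. Each removal takes at most two indices.
\end{proof}

\subsubsection{Sparsification Step}

\begin{lemma}\label{lem:sparse}
Suppose $\|A_S\|_F\le F$. Outside three negligible events, Step 3 does not fail, and
\begin{equation}\label{eq:cut}
 \bm 1_I^\top A\bm 1_I\le\bm 1_I^\top\hat A\bm 1_I+7\epsilon K^2\qquad\text{for all }I\subset S .
\end{equation}
In a coarse call there is also a set $\G'\subset S$ with $|S\setminus\G'|\le4\epsilon K$ and $\|\hat A_{\G'}\|\le10K$.
\end{lemma}
\begin{proof}
If $s\ge K$, take $\G'=\G\cap S$. Otherwise, the Chernoff bound shows that at most $4Ks$ pairs are selected, except with probability $e^{-K}$.

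Let $\tilde A=\E\hat A$, which is $A_S$ without its entries of magnitude above $\eta s$. Then
\[
 \sum_{i,j\in S}|A_{ij}-\tilde A_{ij}|\le F^2/(\eta s)=\eta K^2 .
\]
For fixed $I$, the variable $\bm 1_I^\top(\tilde A-\hat A)\bm 1_I$ is a sum of independent centered terms bounded by $2\eta K$. Its variance is at most $2(K/s)F^2=2\eta^2K^3$. By Bernstein's inequality it exceeds $6\eta K^2$ with probability at most $e^{-2K}$. A union bound over $I$ proves \eqref{eq:cut}.

Now let the call be coarse. Remove from $\G\cap S$ the indices whose row in $A_\G$ has squared norm above $F^2/K=\eta^2Ks$, and call the remainder $\G_1$. By \eqref{eq:coarse}, at most $K/H^2\le\epsilon K$ indices are removed. Each row of $(A-\tilde A)_{\G_1}$ has $\ell_1$ norm at most $\eta K$, so $\|\tilde A_{\G_1}\|\le9K+\eta K$.

The matrix $(\hat A-\tilde A)_{\G_1}$ is a sum of independent centered matrices of norm at most $\eta K$, with variance parameter at most $\eta^2K^2$. The matrix Bernstein inequality \cite{Tro12} gives
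\[
 \P\{\|(\hat A-\tilde A)_{\G_1}\|\ge K/2\}\le2K\exp\Big(-\frac{1/8}{\eta^2+\eta/6}\Big)\le2Ke^{-1/(2\eta)}\le\epsilon .
\]
Consider the least number of indices whose removal from $\G_1$ leaves a submatrix of $\hat A$ of norm at most $10K$. We have just shown that its mean is at most $\epsilon K$. It changes by at most one when, for a fixed $i$, the selections of the pairs $\{i,j\}$ with $j>i$ are altered. By the bounded differences inequality it is at most $2\epsilon K$, except with probability $e^{-2\epsilon^2K}$.
\end{proof}

\subsubsection{Spectral Filter Step}

\begin{lemma}\label{lem:spec}
Step 4 ends after $O(\log^2K)$ iterations, with $\|\hat A_S\|\le80K$. If a set $\G'$ as in Lemma~\ref{lem:sparse} exists, then outside a negligible event Step 4 deletes at most $\lceil320\epsilon K\rceil$ indices.
\end{lemma}
\begin{proof}
Let $S'\subset S$. For each unit eigenvector $w$ of $\hat A_{S'}$, extended by zeros, Jensen's inequality gives $(w^\top\hat A_Sw)^p\le w^\top(\hat A_S)^pw$. Summing over an eigenbasis, $\Tr(\hat A_{S'})^p\le\sum_{i\in S'}\nu_i$. So each iteration multiplies $\Psi$ by at most $39/40$. Initially $\Psi\le K(9K^2)^p$, and the first claim follows.

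During an iteration, $M=\|\hat A_S\|\ge(\Psi/K)^{1/p}\ge40K$. Let $w$ be a unit eigenvector of $\hat A_S$ whose eigenvalue has magnitude at least $M/2$. Split it as $w=w_1+w_2$, supported on $\G'$ and on its complement. The rows of the eigenvalue equation indexed by $\G'\cap S$ give
\[
 \tfrac M2\|w_1\|\le\tfrac M4\|w_1\|+M\|w_2\|,
\]
and so $\|w_2\|^2\ge1/17$. The other eigenvalues contribute at most $K2^{-p}\Psi\le\Psi/100$ to $\Psi$. Therefore $\sum_{i\in S\setminus\G'}\nu_i\ge\Psi/20$.

Before any given draw, the deleted score in the current iteration is less than $\Psi/40$. So each draw falls outside $\G'$ with conditional probability at least $1/40$. This can happen at most $4\epsilon K$ times in all. By the Chernoff bound, the total number of draws reaches $\lceil320\epsilon K\rceil$ with probability at most $e^{-\epsilon K}$.
\end{proof}

\subsubsection{Descent Step}\label{sec:descent}

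\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We exclude $O(T\log K)$ negligible events. Their total probability is at most $e^{-k}$ when $C_\gamma$ is large. We show that Algorithm~\ref{alg:main} maintains
\begin{equation}\label{eq:inv}
 \|x-\mu\|\le D+3\sqrt\lambda .
\end{equation}

\emph{Initialization.} Except with probability $3^K(1-1/25)^{100K}\le e^{-K}$, the random edges join every two disjoint sets of size at least $K/5$. The subgraph on $\G$ then has a component larger than $K/2$, since otherwise its components could be grouped into two such sets. Hence $\ell\le2\sqrt{K\lambda}$.

The component chosen by the algorithm contains at least $K/3$ indices of $\G$. The mean of the corresponding $Z_i$ is within $K\ell=D$ of $x$, and by \eqref{eq:subset} it is within $2\sqrt\lambda$ of $\mu$. So \eqref{eq:inv} holds initially, with $D\le2K^{3/2}\sqrt\lambda$.

\emph{Successful calls.} Let $S$ be the final set, $x'$ the output and $I=S\setminus\G$. By Step 1, \eqref{eq:cut} and Lemma~\ref{lem:spec},
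\[
 \Big\|\sum_{i\in I}z_i\Big\|^2=\sum_{i\in I}\|z_i\|^2+\bm 1_I^\top A\bm 1_I\le(9+80+7)\epsilon K^2 .
\]
Apply \eqref{eq:subset} to $S\cap\G$, and write $Z_i-\mu=Dz_i+(x-\mu)$ for $i\in I$. This gives
\[
 \|x'-\mu\|\le2\sqrt\lambda+20\sqrt\epsilon\,D+2\epsilon\|x-\mu\|\le D/2+3\sqrt\lambda ,
\]
so \eqref{eq:inv} is preserved.

\emph{Termination.} By \eqref{eq:inv}, every call with $D\ge D_*$ is coarse. It removes at most $6\epsilon K+\lceil320\epsilon K\rceil\le K/2$ indices, and so it succeeds. If all calls succeed, the final $D$ is at most $\sqrt\lambda$. In every case the algorithm stops with $D\le D_*$. Hence
\[
 \|x-\mu\|^2\le4D_*^2=O\Big(\frac{\Tr\Sigma+k\|\Sigma\|+k\|\Sigma\|_F/\sqrt b}{n}\Big),
\]
and $k/\sqrt b=\alpha$.

\emph{Cost.} The bucket means take $O(n)$ vector operations. Since $T=O(\beta^{-1}\log K)$ and $s=O(b\beta^{-2}\log^3K)$, one call to \textsc{Refine} takes
\[
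 O\big(T(2^hK+hJ)+Ks\big)=O(bK^{1+\gamma/2}\log^3K)
\]
vector operations. The scalar work is $O(TJhK)$ in Step 2 and $O(K^2)$ in Step 3. In Step 4 it is $O(pK^2s)$ per iteration, using $p$ products of a sparse matrix with a dense one. There are $O(\log K)$ calls, and $bk^{1+\gamma}=k^{3+\gamma}/\alpha^2$. The stated bounds follow.
\end{proof}

One may instead omit Step 2 and take $\hat A=A_S$. The conclusions of Lemma~\ref{lem:sparse} are then immediate, $\varphi$ plays no role, and the same proof yields \eqref{eq:sg}. Computing $A$ and its powers by fast matrix multiplication gives the running time quoted in Section~\ref{sec:main}.

\section{Conclusion}

Heavy tails do not change the statistical rate of mean estimation, but they raise its cost from $n$ to $n+\log^2(1/\delta)$ vector operations. Any saving is paid for by an error term proportional to $\|\Sigma\|_F$. Three questions remain open: whether the factor $k^\gamma$ in Theorem~\ref{thm:upper} can be removed, what the optimal cost is when $d\ll\log(1/\delta)$, and whether unrestricted algorithms can beat matrix multiplication time.

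\appendix

\section{Proof of Lemma~\ref{lem:good}}\label{app:good}

The operator norm bound is a known form of stability (see \cite{DKP20}). We prove both bounds together.

Let $Y_i=Z_i-\mu$, with covariance $\Lambda\preceq2K\Sigma/n$, and let $M=\max_{\|v\|=1}\sum_i|\ip{Y_i}v|$. We use two facts.
\begin{itemize}
\item $\E M\le2\sqrt{K\Tr\Lambda}+K\|\Lambda\|^{1/2}$ \cite[Appendix B]{CFB19}.
\item By Pietsch factorization (see \cite{Tro09}), there is a probability vector $w$ such that $\sum_i\ip{Y_i}v^2/w_i\le\frac\pi2M^2$ for all unit vectors $v$, with the convention $0/0=0$.
\end{itemize}
Remove the at most $\epsilon K/4$ indices with $w_i>4/(\epsilon K)$. The Gram matrix of the remaining vectors has norm at most $2\pi M^2/(\epsilon K)$. Moreover,
\[
 \E\sum_{i\ne j}\ip{Y_i}{Y_j}^2\le K^2\|\Lambda\|_F^2 .
\]
By Markov's inequality, with probability at least $1-\epsilon/4$ the remaining vectors satisfy both norm bounds of Assumption~\ref{as:good}, for deterministic values $\lambda=O(\Tr\Lambda/K+\|\Lambda\|)$ and $\varphi=O(\|\Lambda\|_F)$.

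Consider the least number of indices that must be removed for these two bounds to hold. Its mean is at most $\epsilon K/2$. Both bounds pass to subsets, so this number changes by at most one when a single $Y_i$ changes. By the bounded differences inequality, it exceeds $\epsilon K$ with probability at most $e^{-\epsilon^2K/2}$.\qed

\section{Proof of Theorem~\ref{thm:scan}}\label{app:scan}

We use the notation of Section~\ref{sec:warm} with $\alpha=\sqrt k$, so that $\rho=500L$. Let $m=\lceil2\rho^2\varepsilon^{-4}\rceil=O(L^{10})$ and $d_0=m\lceil K/m\rceil\in[K,2K]$. Let the first $d_0$ entries of $v$ be independent random signs times $\sqrt{\rho/d_0}$, and let the others be zero.

Split these $d_0$ columns into $m$ consecutive blocks of equal size. Let $P_0$ be the law of a block of $\bm G$, and let $P_u$ be the law of a block of $\bm G+uv^\top$ given $u$. Given $u$, the blocks are independent. The next lemma says that, for most spikes, no event of moderate probability in one block becomes very unlikely.

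\begin{lemma}\label{lem:block}
Let $\tau\ge m$ and $t=C_1\sqrt\tau\log m$, where $C_1$ is a large universal constant. For every set $E$ with $P_0(E)\ge2^{-\tau}/10$,
\[
 \P_u\big\{P_u(E)<\tfrac12e^{-t}P_0(E)\big\}<\frac1{10m}.
\]
\end{lemma}
\begin{proof}
Suppose the set $\mathcal U$ of such $u$ has probability at least $1/(10m)$. Let $w$ be the restriction of $v$ to the block. The mixture $\E[P_u\mid u\in\mathcal U]$ has density
\[
 R(Y)=\E\big[\exp\big(u^\top Yw-\|u\|^2\|w\|^2/2\big)\bigm|u\in\mathcal U\big]
\]
with respect to $P_0$, and $\log R$ is convex.

Let $u',w'$ be independent copies of $u,w$. The variables $u_iu_i'$ are centered and bounded by $\varepsilon^{-2}$, and $\ip w{w'}$ is sub-Gaussian with variance proxy $\rho^2/(md_0)$. Removing the conditioning and applying Hoeffding's lemma,
\[
 \E_0R^2\le100m^2\,\E e^{\ip u{u'}\ip w{w'}}\le100m^2\,\E e^{K\varepsilon^{-4}\ip w{w'}^2/2}\le100m^2\Big(1-\frac{K\rho^2}{\varepsilon^4md_0}\Big)^{-1/2}\le142m^2 .
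\]
By the Paley--Zygmund inequality, $P_0\{\log R>-1\}\ge1/(600m^2)$. By Markov's inequality, $P_0\{\log R>y\}\le e^{-y}$.

We turn these bounds into a lower tail bound as in \cite{PV18}. Let $\Phi$ be the standard normal distribution function. Since $\log R$ is convex, Ehrhard's inequality \cite{Ehr83} says that $\psi(y)=\Phi^{-1}(P_0\{\log R\le y\})$ is concave. Put $z=\sqrt{2\log(600m^2)}$. The two bounds above give $\psi(-1)\le z$ and $\psi(y_0)\ge z+1$ for some positive $y_0=O(\log m)$. By concavity,
\[
 \psi(-t)\le z-\frac{t-1}{y_0+1}\le-2\sqrt\tau .
\]
Hence $P_0\{R\le e^{-t}\}\le e^{-2\tau}\le P_0(E)/2$. It follows that
\[
 \E[P_u(E)\mid u\in\mathcal U]=\E_0[R\bm 1_E]\ge\tfrac12e^{-t}P_0(E),
\]
which contradicts the definition of $\mathcal U$.
\end{proof}

Suppose the estimator always uses at most $Q$ scans. Give each block to a player, and give the zero columns to the last player. A scan can be simulated by $m$ public messages of $B$ bits.

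At the end, each player announces $\min\{m+1,\lfloor m\|y\|^2/r^2\rfloor\}$, where $y$ is that player's part of $\hat\mu$. The players accept if these numbers sum to at most $m$. They then accept when $\|\hat\mu\|\le r$ and reject when $\|\hat\mu\|>2r$, so Lemma~\ref{lem:red} applies. The transcript has $\tau=mQB+m\lceil\log_2(m+2)\rceil$ bits.

Fix the shared coins. The inputs that produce a given transcript form a product set $E_1\times\dots\times E_m$. Call the transcript \emph{heavy} if its probability under $\bm G$ is at least $2^{-\tau}/10$. The other transcripts have total probability at most $0.1$. So, on average over the coins, heavy accepting transcripts have total probability at least $0.89$.

For a heavy transcript, Lemma~\ref{lem:block} applies to each $E_j$. With probability at least $0.89$, the vector $u$ is regular and
\[
 \prod_jP_u(E_j)\ge e^{-m(t+1)}\prod_jP_0(E_j).
\]
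Summing over heavy accepting transcripts and using Lemma~\ref{lem:red}, we obtain $0.79\,e^{-m(t+1)}\le e^{-k/2}$. Thus $\tau\ge ck^2/(m\log m)^2$ for a universal $c>0$. Since $m=O(L^{10})$ and $k\ge L^C$, this gives $QB\ge L^{-C}k^2$ for $C$ large enough.\qed

\end{document}
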